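\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Zero-SNR Analyticity of the MMSE Beyond Sub-Gaussian Inputs:\\
Rigidity and a Rational Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
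\maketitle

\begin{abstract}
Let $\mmse_X(s)$ be the minimum mean-square error in estimating a real
random variable $X$ from $\sqrt sX+Z$, with $Z$ standard Gaussian. Zhang
proved that a sub-Gaussian input has an MMSE analytic at $s=0$ only if it is
Gaussian, and asked how far the tail hypothesis can be weakened. We prove
the same rigidity whenever the moment-generating function is finite
everywhere, and also whenever $|X|$ has moments of all orders but no
exponential moment. Among inputs with all moments, this leaves only tails of
exactly exponential order. We then show that no finite number of moments is
enough: for every $p$ there is a non-Gaussian input with $\E|X|^p<\infty$
whose MMSE is a rational function of $s$.
\end{abstract}

\tableofcontents

\section{Introduction}

A real input $X$ is observed as $Y_s=\sqrt sX+Z$, where $Z\sim N(0,1)$ is
independent of $X$. We study
\[
 \mmse_X(s)=\E\bigl[(X-\E[X\mid Y_s])^2\bigr],\qquad s\ge0,
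\]
which is twice the derivative of $I_X(s)=I(X;Y_s)$ \cite{GSV}. We call it
\emph{analytic at zero} if a convergent power series represents it on some
interval $[0,\eps)$. This holds for a Gaussian input of variance
$\sigma^2\ge0$, whose MMSE is $\sigma^2/(1+\sigma^2s)$.

Guo, Wu, Shamai and Verd\'u \cite{GWSV} showed that the MMSE is smooth at
zero when all moments exist, and that it is not analytic there for a binary
input. The structure of its derivatives is studied in \cite{Ledoux,MPS}.
Zhang \cite{Zhang} proved that analyticity at zero characterizes Gaussian
laws among those with $\E e^{\beta X^2}<\infty$ for some $\beta>0$, and
posed the problem of finding the weakest tail condition. We know of no later
weakening. Recent work has concerned a different question, whether the MMSE
curve determines the input. Lara Benitez \cite{LB} showed that in general it
does not.

Our first result is stated in terms of
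\[
 R_X=\sup\{\lambda\ge0:\ \E e^{\lambda|X|}<\infty\}\in[0,\infty].
\]

\begin{theorem}[Rigidity]\label{thm:main}
Suppose that all moments of $X$ are finite and that $R_X=0$ or
$R_X=\infty$. Then $\mmse_X$ is analytic at zero if and only if $X$ is
Gaussian, possibly degenerate.
\end{theorem}

No symmetry or regularity of the tail is assumed. The case $R_X=\infty$
contains the theorem of \cite{Zhang}. It also covers the Poisson laws, whose
moment-generating function (MGF) has no zeros, and densities proportional to
$e^{-|x|^\gamma}$ with $\gamma>1$. The case $R_X=0$ covers $0<\gamma<1$ and
the lognormal laws.

One might expect the equivalence to hold with no hypothesis at all. It does
not.

\begin{theorem}[Non-Gaussian inputs with rational MMSE]\label{thm:example}
For every integer $n\ge2$ there is an input $X$ such that $\E|X|^p<\infty$
for $0<p<2n$, $\E X^{2n}=\infty$, and $\mmse_X$ is a rational function on
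$[0,\infty)$.
\end{theorem}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{thm:main}, $X$ is Gaussian if
$\mmse_X$ is rational, or if $I_X$ is analytic at zero. Both implications
fail in the class $\E|X|^p<\infty$, for every finite $p$.
\end{corollary}

We do not settle the case $0<R_X<\infty$, which includes the Laplace and
gamma laws.

There are three arguments. When $R_X=0$, the output density passes from its
Gaussian bulk to its tail at a real point. At a P\'olya peak of the tail,
this passage leaves a term of one sign that no Taylor polynomial accounts
for. When $R_X=\infty$, analyticity forces the residues at opposite zeros of
the MGF to cancel, and we show that this can happen at very few zeros. That
settles MGFs of finite order. For infinite order, an Airy turning point
supplies a residue that cannot cancel. Finally, the example has a power tail
tuned to give an almost rational Fisher information. Fine oscillations
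placed in that tail remove the remaining error.

Several ideas are borrowed. The Borel transform, the Hermite splitting of
multiple zeros and the leading residue at a simple zero come from
\cite{Zhang}. The vanishing of weighted contour integrals is used for
identification in \cite{LB}, and in work of Koide and Badalov described in
\cite[\S1.5]{LB}. The construction in \cite{LB} cancels the difference of
two MMSE curves by Mellin inversion and distant dilated clusters with
matched moments. Ours has a similar outline, but modifies a single law and
reaches a rational target. Periodic profiles under a slowly varying envelope
appear in \cite{ZFGW}. The rescaling in Section~\ref{sec:infinite} is in the
manner of Wiman--Valiron theory \cite{Hayman}.

Section~\ref{sec:heat} sets up the heat flow. Section~\ref{sec:heavy} treats
$R_X=0$, Sections~\ref{sec:zeros} and~\ref{sec:infinite} treat $R_X=\infty$,
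and Section~\ref{sec:example} prepares the example. The proofs are assembled
in Section~\ref{sec:end}.

\paragraph{Notation.}
Throughout, $t=1/s$ and $\phi_t(y)=(2\pi t)^{-1/2}e^{-y^2/2t}$. The
probabilists' Hermite polynomials are $\He_m$. Positive constants $c,C$ may
change from line to line. Symbols introduced after Section~\ref{sec:heat}
are local to one of the three arguments.

\section{The heat flow and the zero-SNR expansion}\label{sec:heat}

Let $X$ have law $\mu$ and finite variance, and put
\[
 Q(s,z)=\E e^{zX-sX^2/2},\qquad u(t,y)=\E\phi_t(y-X)=\phi_t(y)Q(s,sy).
\]
Let $\Phi(q)=q\log q-q+1$, so that $\Phi(1+f)=\sum_{j\ge2}c_jf^j$ with
$c_j=(-1)^j/(j(j-1))$. The standard identities of \cite{GSV} read
\begin{align}
 J(t)&:=\int_\R\frac{u_y^2}{u}\dd y=s-s^2\mmse_X(s),\label{eq:J}\\
 D(s)&:=\int_\R\phi_t(y)\Phi(Q(s,sy))\dd y
 =\frac12\int_0^s\bigl(\E X^2-\mmse_X(s')\bigr)\dd s'.\notag
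\end{align}
Thus $\mmse_X$ is analytic at zero exactly when $D$ is, and exactly when $J$
is analytic at $t=\infty$.

\begin{lemma}\label{lem:expansion}
If all moments of $X$ are finite, then $D(s)\sim\sum_ld_ls^l$ as
$s\downarrow0$, where
\begin{equation}\label{eq:dl}
 d_l=\sum_{j\ge2}c_j\int\frac{e_2(x)^l}{l!}\,(\mu-\delta_0)^{\otimes j}(\mathrm dx),
 \qquad e_2(x)=\sum_{a<b}x_ax_b .
\end{equation}
The terms with $j>2l$ vanish.
\end{lemma}

\begin{proof}
With $g=\sqrt s\,y$ we have $Q=\E\phi_1(g-\sqrt sX)/\phi_1(g)$. Its Taylor
remainder of order $N$ in $\sqrt s$ is $O(s^{N/2}e^{g^2/2})$. So for each
$L$ we may expand $\Phi(Q)$ to any order on $g^2\le2L\log(1/s)$. The rest of
the integral is $O(s^{L/5})$, because $0\le\Phi(Q)\le1+Qg^2/2$ and $Q\phi_1$
is the density of $Y_s$. The coefficients follow from
$\int\phi_t(y)\prod_ae^{syx_a-sx_a^2/2}\dd y=e^{se_2(x)}$.
\end{proof}

\section{Inputs without exponential moments}\label{sec:heavy}

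\begin{proposition}\label{prop:heavy}
If all moments of $X$ are finite and $R_X=0$, then $D$ is not analytic at
zero.
\end{proposition}

The proof occupies this section. Put $V(x)=-\log\Pp\{|X|\ge x\}$ and
$V_*=V-4\log x$. Then $V/\log x\to\infty$ and $\liminf V/x=0$. Fix $x_*\ge1$
with $V_*\ge1$ on $[x_*,\infty)$, and let
\[
 \gamma_0=\liminf_{x\to\infty}\frac{\log V(x)}{\log x}\in[0,1].
\]

\subsection{The case $\gamma_0=0$}

Here $\|X\|_d/d^{13}$ is unbounded over even $d$. Let $n$ run through its
record indices. Then $\|X\|_d\le\|X\|_n((d+1)/n)^{13}$ for all integers
$1\le d<n$.

Expand $e_2^n$ in \eqref{eq:dl} over sequences of $n$ edges on $j$ vertices.
A sequence contributes zero if it has an isolated vertex, and otherwise
$\prod_a\E X^{\deg a}$. For $j\ge3$, mark two vertices of largest degree.
The others have degrees in $[1,2n/3]$, and at most
$\prod(2n)^{\deg a}/(\deg a)!$ sequences give them prescribed degrees. Since
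$|c_j|\binom j2=\frac12$,
\[
 \Bigl|\frac{2\,n!\,d_n}{\|X\|_n^{2n}}-1\Bigr|\le\sum_{j\ge3}\eps_n^{j-2},
 \qquad
 \eps_n=\sum_{1\le d\le2n/3}\Bigl(4e\Bigl(\frac{d+1}n\Bigr)^{12}\Bigr)^d .
\]
As $4e(3/4)^{12}<1$, dominated convergence gives $\eps_n\to0$. So
$d_n\ge n^{25n}$ infinitely often, and the series diverges.

\subsection{A peak of the tail}

Now let $\gamma_0>0$. For parameters $k>1$ and $x_0,\Lambda>0$, put
\[
 \gamma=\frac{2k-2}{2k-1},\quad \omega(\xi)=(k-\tfrac12)\xi^\gamma,\quad
 \nu=\frac{k(k-1)}2,\quad n=\Lambda\nu,\quad s=\frac{\Lambda}{x_0^2}.
\]
Let $h(v)=v$ for $v\le2k^2$ and $h(v)=2k^2\log(ev/2k^2)$ for larger $v$. Set
$W(x)=\Lambda h(\omega(|x|/x_0))$.

\begin{lemma}\label{lem:peak}
There is a sequence of parameters along which $W\le V_*$ on $[x_*,\infty)$,
$W\to0$ locally uniformly, and
\[
 V(x_0)=\Lambda\bigl(\omega(1)+o(k^{-3})\bigr),\qquad s\to0,\qquad \Lambda k^{-4}\to\infty .
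\]
If $\gamma_0=1$, then $k\to\infty$ in $\Z+\frac12$. If $\gamma_0<1$, then
$k\to k_0=(2-\gamma_0)/(2-2\gamma_0)$ and $n$ is an even integer.
\end{lemma}

\begin{proof}
Let $\gamma_0=1$. For $k\in\Z+\frac12$ let $x_0$ minimize
$V_*(x)/x^\gamma$ on $[x_*,\infty)$, with minimum $b_k$, and take
$\Lambda\omega(1)=V_*(x_0)$. Then $b_k\downarrow0$, and for large $k$ we
have $\log(b_{k-1}/b_k)\le k^{-2}\log x_0$. The left sides have infinite
sum, so $\log x_0\ge\sqrt k$ for infinitely many $k$. Along these
$\Lambda=x_0^{1-o(1)}$, and the claims follow.

Let $\gamma_0<1$, let $\eps$ be small, and put $\gamma=\gamma_0+\eps$ and
$m(\xi)=\min(\xi^{\gamma},\xi^{\gamma_0-\eps})$. Let $x_0$ minimize
$V_*(x)/m(x/b)$ on $[x_*,\infty)$. Then $V_*(x)\ge V_*(x_0)m(x/x_0)$. As
$b\to\infty$ we have $x_0\to\infty$ and $V_*(x_0)x_0^{-\gamma}\to0$. Also
$\sup_\xi h(\omega(\xi))/(\omega(1)m(\xi))\to1$ as $\eps\to0$. So along a
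diagonal sequence we may take $\Lambda\omega(1)=(1-o(1))V_*(x_0)$.
\end{proof}

We work far along this sequence. For $\delta\ge c/k$, the lemma gives, for
one choice of sign,
\begin{equation}\label{eq:peakmass}
 \Pp\{x_0\le\pm X\le(1+\delta)x_0\}\ge\tfrac14e^{-V(x_0)} .
\end{equation}
Fix a small $\eta\le1/16$. When acting on entire functions,
$\mu|_{[-b,b]}-\delta_0$ can be replaced, by Cauchy's formula, by a complex
measure of total variation $O(1/b)$ on the circle $|x|=2b$. This turns
$\mu-\delta_0$ into a measure $\sigma$. The slope of $W$ beyond $x_*$ is at
most $1$, and there $\Pp\{|X|\ge x\}\le x^{-4}e^{-W(x)}$. So a large fixed
$b$ gives
\begin{equation}\label{eq:weighted}
 \int e^{W}\dd|\sigma|\le\eta,\qquad \E\bigl[(1+X^2)e^{W(X)}\bigr]\le C.
\end{equation}

\subsection{An inequality for tuples}

For a tuple $(x_1,\dots,x_j)$ with $j\ge2$, put $\xi_a=|x_a|/x_0$ and
\[
 S=\sum\xi_a,\quad E=e_2(\xi),\quad \Omega=\sum\omega(\xi_a),\quad
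 \widetilde\Omega=\sum h(\omega(\xi_a)),\quad H=h(\Omega)-\nu\log\frac{eE}\nu .
\]
Concavity gives $\widetilde\Omega\ge h(\Omega)$. Since $e^x\ge1+x$,
\begin{equation}\label{eq:defect}
 \Delta(\xi):=\omega(\xi)+\tfrac12\xi^2-k\xi\ \ge\ \tfrac12\xi(\xi-1-\log\xi)\ \ge0 .
\end{equation}
A star denotes the value at the rescaled tuple $\xi^*=k\xi/S$, and
$\Delta^*=\sum\Delta(\xi_a^*)$. Thus $\Omega^*=k^2/2+E^*+\Delta^*$. Put
$\Omega_0=k^2/2+\nu=2\nu/\gamma$.

\begin{lemma}\label{lem:tuple}
We have $\Delta^*\ge c\dist(k,\Z)^2/k$ and
\begin{equation}\label{eq:H}
 H-\frac{k^2}2\ge\Bigl[h(\Omega)-\Omega_0\log\frac{e\Omega}{\Omega_0}\Bigr]
 +\Omega_0\log\Bigl(1+\frac{\Delta^*}{k^2}\Bigr).
\end{equation}
The bracket is nonnegative and vanishes only at $\Omega=\Omega_0$. If
$(S-k)(E-\nu)\le0$, then $h(\Omega)-E\ge k^2/2+c\min(\Delta^*,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:defect}, $\Delta(\xi)\ge c\xi$ for $\xi<\frac12$ and
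$\Delta(\xi)\ge c(\xi-1)^2$ otherwise. If $i\le2k$ entries of $\xi^*$ are at
least $\frac12$, then $|k-i|\le C\sqrt{k\Delta^*}+C\Delta^*$. This gives the
first claim.

Homogeneity gives $\nu\log(E/E^*)=\Omega_0\log(\Omega/\Omega^*)$. Concavity
of the logarithm gives
$\nu\log(E^*/\nu)\le\Omega_0\log((E^*+k^2/2)/\Omega_0)$. Together with
$E^*\le k^2/2$, these imply \eqref{eq:H}.

Along the ray $\lambda\xi$, the function $h(\Omega)-E$ is concave in
$\lambda^2$. Where $S=k$ it is at least $k^2/2+\min(\Delta^*,k^2)$, and
where $E=\nu$ it equals $H$. The last hypothesis places $\xi$ between these
two points.
\end{proof}

\subsection{The case $\dist(k,\Z)\ge c$}

Put $K=\lfloor k\rfloor$, $\delta=\dist(k,\Z)/2k$, $\delta'=\delta^2/8$ and
$k_+=k+\delta'$. The \emph{peak} is the set $|\xi-1|\le\delta$. Call a
quantity \emph{negligible} if it is $O(e^{-\Lambda(k^2/2+ck^{-2})})$ for
some $c>0$.

By \eqref{eq:defect}, $h(\omega(\xi))+\xi^2/2-k_+\xi$ is nonnegative off the
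peak and at least $-\delta'(1+\delta)$ on it. So a tuple of any length with
at most $K$ peak entries satisfies
\begin{equation}\label{eq:boundary}
 \widetilde\Omega-E+\tfrac12(k_+-S)^2\ge\tfrac12k^2+\tfrac12\delta'^2+k\delta\delta' .
\end{equation}
The part $|y|>k_+x_0$ of the integral $D(s)$ is at most
\[
 C\,\E\bigl[(\Lambda k^2+X^2)e^{-\Lambda(k_+-|X|/x_0)_+^2/2}\bigr].
\]
It is negligible, by \eqref{eq:weighted} and by \eqref{eq:boundary} with one
entry.

For $|y|\le k_+x_0$ write $Q-1=\int e^{syx-sx^2/2}\sigma(\mathrm dx)=f_p+f_r$,
where $f_p\ge0$ comes from the peak. Then $|f_r|\le2\eta$. Taylor's formula
in $f_p$ gives
\[
 \Phi(Q)=\sum_{j\ge2}\sum_{i\le K}c_j\binom jif_p^if_r^{j-i}+\mathcal R,
 \qquad (-1)^{K+1}\mathcal R\ge\frac{f_p^{K+1}}{K(K+1)(2+f_p)^K}.
\]
We compare the double sum with \eqref{eq:dl}, one tuple at a time. Let
\[
 \mathcal I=\int_{|y|\le k_+x_0}\phi_t(y)\prod_ae^{syx_a-sx_a^2/2}\dd y,
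 \qquad \mathcal T=\sum_{l\le n}\frac{(se_2(x))^l}{l!}.
\]
The integrand has modulus at most $2^je^{\Lambda E}\phi_t(|y|-Sx_0)$, and
its integral over $\R$ is $e^{se_2(x)}$. The Gaussian and Poisson Chernoff
bounds therefore give
\[
 |\mathcal I-\mathcal T|\le\Bigl(\frac{eE}\nu\Bigr)^n+2^{j+1}e^{\Lambda(E-\varrho^2/2)},
 \qquad
 \varrho=\begin{cases}(k_+-S)_+,&E\le\nu,\\(S-k_+)_+,&E>\nu.\end{cases}
\]
The first term is $e^{\Lambda(h(\Omega)-H)}$, which Lemma~\ref{lem:tuple}
controls. Suppose there are at most $K$ peak entries. If
$\varrho=|k_+-S|$ or $|k_+-S|\le\delta'$, then \eqref{eq:boundary} controls
the second term. Otherwise $(S-k)(E-\nu)\le0$, and Lemma~\ref{lem:tuple}
does. Hence
\[
 |\mathcal I-\mathcal T|\le2^{j+2}e^{\Lambda(\widetilde\Omega-k^2/2-ck^{-2})}.
\]
With more than $K$ peak entries we have $E\ge\nu$, because
$(K+1)(1-\delta)\ge k$. Then $|\mathcal T|\le(eE/\nu)^n$ obeys the same
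bound. Integrating with \eqref{eq:weighted} and summing over $j$ yields
\[
 D(s)-\sum_{l\le n}d_ls^l=\int_{|y|\le k_+x_0}\phi_t\,\mathcal R\dd y+\text{negligible}.
\]
By \eqref{eq:peakmass}, $f_p\ge\frac14$ once $\pm y/x_0\ge k+o(k^{-3})$.
Since $\mathcal R$ has one sign, the integral has modulus at least
$e^{-\Lambda(k^2/2+o(k^{-2}))}$, and is not negligible. If $D$ were analytic,
the left side would be $O((Cs)^n)$, which is negligible.

\subsection{The case $k\to k_0\in\Z$}

Here we bound $d_n$ from below. Fix a small $\delta$ and again call
$|\xi-1|\le\delta$ the peak. A tuple is \emph{central} if it has exactly
$k_0$ peak entries and its other entries have $\sum\xi_a\le\delta$. By
\eqref{eq:defect} and \eqref{eq:H}, all other tuples have $H\ge k^2/2+c$.
They contribute $O(e^{-\Lambda(k^2/2+c)})$ to $d_ns^n$.

Write a central tuple as $(x,x')$, with peak part $x$, and put
$a(x)=\max(|e_2(x)|,\nu x_0^2/2)$. For small $\delta$,
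\[
 |e_2(x,x')|^n\le a(x)^n\exp\Bigl(4k_0\Lambda\sum\xi_l'\Bigr)\le a(x)^n\prod e^{W(x_l')}.
\]
Let $\sigma_p$ be the restriction of $\mu$ to the peak. If $\eta$ is small
in terms of $k_0$, the tuples with $x'$ nonempty contribute at most
$\frac12|c_{k_0}|\int a^n\dd\sigma_p^{\otimes k_0}$ to $n!\,d_n$. Tuples of
one sign carry a fixed fraction of $\sigma_p^{\otimes k_0}$, and $n$ is
even, so $\int a^n=(1+o(1))\int e_2^n$. Now \eqref{eq:peakmass} and
Stirling's formula give
\[
 |d_n|s^n\ge e^{-\Lambda(k_0\omega(1)-\nu+o(1))}=e^{-\Lambda(k^2/2+o(1))}.
\]
Since $s\to0$, the series diverges. This proves
Proposition~\ref{prop:heavy}.\qed

\section{The Borel transform and the zeros of an entire MGF}\label{sec:zeros}

In this section and the next, $\E X=0$, $R_X=\infty$, and $\mmse_X$ is
analytic at zero. Put $M(z)=\E e^{zX}$ and $K=\log M$. Subscripts $\pm$
refer to the inputs $\pm X$; we omit them in formulas valid for both.

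\subsection{A one-form without periods}

Away from the zeros of $M$, let
\[
 m_z(v)=\frac{M(z+v)}{M(z)}e^{-vK'(z)},\qquad S(z)=\tfrac12tz^2+zK'(z)-K(z).
\]
Fourier inversion gives, for $\Re t>0$,
\begin{equation}\label{eq:fourier}
 u\bigl(t,tz+K'(z)+y\bigr)=\frac{e^{-S(z)-zy}}{2\pi i}\int_{i\R}e^{tv^2/2-vy}m_z(v)\dd v .
\end{equation}
Let $\omega_\pm$ be the pullback of $(\partial_yu_\pm)^2\dd y/u_\pm$ under
$z\mapsto tz+K_\pm'(z)$, and let $\omega=\omega_++\omega_-$. For real $t$ we
have $J(t)=\int_0^\infty\omega$. Cauchy--Schwarz and Chernoff's bound give,
for real $b>0$,
\begin{equation}\label{eq:realtail}
 0\le\int_b^\infty\omega_+\le s\,\E\bigl[Z^2e^{b(X+\sqrt tZ-tb-K'(b))}\bigr]\le(s+b^2)e^{-tb^2/2},
\end{equation}
and likewise for $\omega_-$. Explicitly,
$\omega=\sqrt{t/2\pi}\,e^{-tz^2/2}G(s,z)\dd z$, where
\[
 G=\sum_\pm e^{K-zK'}(1+sK'')\frac{(zq_0-sq_1)^2}{q_0},\qquad
 q_l=\int_\R\phi_s(x)m_z^{(l)}(ix)\dd x .
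\]
The function $G$ is even in $z$. We have
\begin{equation}\label{eq:pl}
 q_l=m_z^{(l)}(0)+\int_0^\infty e^{-t\xi}p_l(\xi)\dd\xi,\qquad
 p_l(\xi)=-\int_0^{2\pi}m_z^{(l+2)}(i\sqrt{2\xi}\cos\varphi)\sin^2\varphi\,\frac{\mathrm d\varphi}{2\pi},
\end{equation}
as one checks on exponentials. The $p_l$ are entire, and are
$O(e^{C\sqrt\xi})$ for $\xi\ge0$. Expanding $1/q_0$ in convolution powers of
$p_0$ gives
\[
 G(s,z)=t\int_0^\infty e^{-t\xi}\widetilde G(\xi,z)\dd\xi
\]
for large $\Re t$. Here $\widetilde G$ is entire in $\xi$, holomorphic in
$z$ off the zeros of $M_+M_-$, and $O(e^{C\xi})$ for $\xi\ge0$, locally
uniformly in $z$. Define
$B(w)=\int_0^w\widetilde G(\frac12(w^2-z^2),z)\dd z$, continued along paths
that avoid those zeros. On any such path from $0$ to $b$, Fubini's theorem
gives
\begin{equation}\label{eq:borel}
 \int_0^bte^{-tw^2/2}wB(w)\dd w
 =\int_0^be^{-tz^2/2}\Bigl[t\int_0^{(b^2-z^2)/2}e^{-t\xi}\widetilde G(\xi,z)\dd\xi\Bigr]\dd z .
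\end{equation}

\begin{lemma}\label{lem:loop}
The function $B$ is entire, $|B(w)|\le Ce^{C|w|^2}$, and for large $\Re t$
\begin{equation}\label{eq:JB}
 \sqrt{2\pi s}\,J(t)=\int_0^\infty te^{-tw^2/2}wB(w)\dd w .
\end{equation}
On every loop avoiding the zeros of $M_+M_-$, we have $\oint\omega=0$ for
large $\Re t$.
\end{lemma}

\begin{proof}
Write $B=\sum b_nw^{2n+1}$. Equations \eqref{eq:realtail} and
\eqref{eq:borel} with $b=1$ give $2J\sim\sum(2n+1)!!\,b_ns^n$. This series
converges to $2J$, which proves the claims about $B$.

The left side of \eqref{eq:borel} is therefore unchanged when a loop is
inserted in the path. Taking $b$ real and arbitrarily large shows that
$\oint\omega=O(e^{-ct})$ as $t\to+\infty$, for every $c$. But $\oint\omega$
is holomorphic and of exponential type in a right half-plane. By
Phragm\'en--Lindel\"of it vanishes.
\end{proof}

\subsection{Conditions at a zero}

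We use Schur's theorem \cite{Schur}: over $\mathbb Q$, the polynomial
$\He_m$ is irreducible for even $m>2$, and $\He_m(x)/x$ is irreducible for
odd $m\ge3$. By degree, $\He_m$ and $\He_{m+l}$ then have no common nonzero
root when $m,l\ge2$.

\begin{lemma}\label{lem:zeros}
We have $M(z)=e^{P(z)}M(-z)$ with $P$ entire, odd and real on $\R$. Put
$\Psi=zP'-P$. Every zero $z_0$ of $M$ is simple, and at $z_0$
\begin{equation}\label{eq:conditions}
 e^{\Psi}=-1,\qquad zP'''=3P'',\qquad 2z(2a_3-P''')P''=5P^{(4)}-zP^{(5)},
\end{equation}
where $a_l$ is the $l$th derivative of $\log(M(z)/(z-z_0))$ at $z_0$.
\end{lemma}

\begin{proof}
Let $z_0$ be a zero of multiplicity $m$, and put $\tau=\sqrt s$. As in
\cite{Zhang},
\[
 Q(s,z_0+\tau x)\sim\sum_{l\ge m}\frac{M^{(l)}(z_0)}{l!}\tau^l\He_l(x),
\]
here as an asymptotic expansion for $\tau\downarrow0$, locally uniform in
$x$. So the zero splits into simple zeros $\zeta=z_0+r\tau+\cdots$, one for
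each root $r$ of $\He_m$. By Lemma~\ref{lem:loop}, the residues
$e^{-t\zeta^2/2}Q_z(s,\zeta)$, taken for both signs, sum to zero. Each is
$e^{-tz_0^2/2-z_0r/\tau}$ times a nonzero asymptotic series in $\tau$.

Choose an occurring $r$ of largest modulus with $\Re(z_0r)\le0$. The series
attached to this $r$ must cancel. If $\Re z_0\ne0$, this is because their
exponential dominates. If $\Re z_0=0$, it is because a nonzero trigonometric
sum does not tend to zero. The largest root of $\He_m$ increases strictly
with $m$, so $M_+$ and $M_-$ have equal multiplicities. This gives $P$.

Multiplying an MGF by $e^{cz}$ translates $u$ and leaves the residues
unchanged. We may thus replace $M_-$ by
$e^{\Psi(z_0)}M_+(z)(1+b(z-z_0)^l+\cdots)$ with $l\ge2$. The ratio of the
two residues at $r$ is then
\[
 e^{\Psi(z_0)}\Bigl(1+z_0b\,\frac{\He_{m+l}(r)}{\He_m'(r)}\tau^{l-1}+O(\tau^l)\Bigr),
\]
and it equals $-1$ to all orders. Hence $e^{\Psi(z_0)}=-1$. In particular
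$P$ is not linear, so we can take $b\ne0$. Then $\He_{m+l}(r)=0$, and
Schur's theorem forces $m=1$.

For a simple zero, solving $\sum_k(-s/2)^kM^{(2k)}(\zeta)/k!=0$ to order
$s^3$ shows that the logarithm of the residue is
\[
 -\frac{tz_0^2}2+\log M'(z_0)-z_0a_1+\frac s2(z_0a_3-3a_2)
 +\frac{s^2}8\bigl(6a_2^2-4z_0a_2a_3+5a_4-z_0a_5\bigr)+O(s^3).
\]
For $M_-$, each $a_l$ becomes $a_l-P^{(l)}(z_0)$. Equating the coefficients
of $s$ and $s^2$ gives the other two conditions.
\end{proof}

\begin{proposition}\label{prop:finite}
If $M$ has finite order, then $X$ is Gaussian.
\end{proposition}

\begin{proof}
Marcinkiewicz's theorem \cite{Marc} states that if an entire characteristic
function has finite order greater than $2$, then the exponent of convergence
of its zeros equals that order. So $X$ is Gaussian if $M$ has no zeros.

Otherwise $P$ is a polynomial of degree at least $3$. Then $M$ has order at
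least $\deg P$, and so has infinitely many zeros. By \eqref{eq:conditions},
$zP'''\equiv3P''$, which means $P=\alpha z^5+\alpha'z$ with $\alpha\ne0$.
The zeros solve $e^{4\alpha z^5}=-1$. They lie on ten rays, and $O(r^5)$ of
them have modulus at most $r$. The order and the exponent are therefore both
$5$.

The third condition gives $a_3=O(|z_0|^2)$. Let $r_1<r_2<\cdots$ be the
moduli of the zeros on one ray. Differentiate the logarithm of the Hadamard
product three times at the $i$th zero, and let $r\ge\max(r_i,2)$. The
polynomial terms, the other rays and the zeros beyond $2r$ contribute
$O(r^2\log r)$. Hence
\[
 \sum_{j\ne i,\ r_j\le2r}(r_j-r_i)^{-3}=O(r^2\log r).
\]
Take $r=r_{k+1}$ and sum over $i\le k$. The terms with $j\le k$ cancel in
pairs and the others are positive, so $(r_{k+1}-r_k)^{-3}=O(r_{k+1}^8)$.
There are then only $O(r^{11/3})$ zeros of modulus at most $r$, a
contradiction.
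\end{proof}

\section{Infinite order and the Airy turning point}\label{sec:infinite}

\begin{proposition}\label{prop:infinite}
The function $M$ cannot have infinite order.
\end{proposition}

Suppose that it does. We find a complex $t$ and a path on which
$\int\omega$ must be small, and show that one zero of $u_\pm$ makes it
large.

\subsection{An exponential window}

Let $\cK(r)=\max_\pm K_\pm(r)=\log\max_{|z|=r}|M|$ and
$g(x)=\log\cK(e^x)$. For large $L$, let $x_L$ minimize $x+1/(g(x)-Lx)$ on
$\{x\ge1:g(x)>Lx\}$, with minimum $b_L$. Then $g(x)\le Lx+1/(b_L-x)$ on
$[1,b_L)$, with equality at $x_L$. Put
\[
 r=e^{x_L},\quad \nu=L+(b_L-x_L)^{-2},\quad N=\cK(r),\quad h=r/\nu,\quad\lambda=N\nu .
\]
As $L\to\infty$, both $r$ and $\nu$ tend to infinity and are $N^{o(1)}$.
Also $\cK(r+hx)\le N(e^x+o(1))$ locally uniformly in $x$. We pass to
subsequences freely and assume $K_+(r)=N$.

Consider the disc $|z|<r+L_Nh$, where $L_N\to\infty$ slowly. The Nevanlinna
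characteristic of $e^P$ is at most $2\cK$, so $P$ and its first derivatives
are at most $N^{1+o(1)}$ within distance $h$ of this disc. By
\eqref{eq:conditions}, $M$ has $N^{o(1)}$ zeros in the disc. Indeed, either
Jensen's formula applies to $zP'''-3P''$, or $P=\alpha z^5+\alpha'z$ and
there are $O(r^5)$ zeros.

Write $M_\pm=\Pi e^{F_\pm}$ in the disc, where $\Pi=\prod(1-z/z_j)$ runs
over these zeros. Call a point \emph{free} if its distance from them is at
least $N^{-0.01}$. Any path can be made free by moving it less than
$N^{-0.009}$. At free points $|\log|\Pi||\le N^{o(1)}$, and the first three
derivatives of $\log\Pi$ are $O(N^{0.04})$. Since
$|(1+w)e^{-w}|\le e^{|w|^2/2}$, the factor of $m_z(v)$ due to $\Pi$ is at
most $\exp(N^{0.03}|v|^2)$.

On $|z|\le\rho$ we have $\Re F_\pm\le\cK(\rho+h)+N^{o(1)}$, by the maximum
principle inside a free circle. On the real diameter $F_\pm\ge-N^{o(1)}$.
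The Schwarz--Pick lemma gives
\begin{equation}\label{eq:pick}
 |F_\pm(z)|\le C\bigl(\cK(\rho+h)+N^{o(1)}\bigr)\Bigl(1+\frac{|\Im z|}{\rho-|z|}\Bigr),\qquad|z|<\rho .
\end{equation}
So $F_\pm(r+h\eps)/N$ converges to an entire function bounded by
$Ce^{\Re\eps}(1+|\Im\eps|)$. By Liouville's theorem,
\begin{equation}\label{eq:window}
 F_\pm(r+h\eps)/N\to\kappa_\pm e^\eps,\qquad\kappa_+=1,\quad0\le\kappa_-\le1 .
\end{equation}
Fix $\theta>0$, small in absolute terms and, if $\kappa_-<1$, in terms of
$1-\kappa_-$. Note that $S_+-S_-=\Psi$.

\begin{lemma}\label{lem:center}
There are $z_+=r+h\eps_+$ with $|\eps_+-i(\pi-\theta)|\le\theta^3$, and $d$
with $c\log^{-2}N\le d\le\theta^3$, such that $M\ne0$ on $|z-z_+|\le dh$.
If $\kappa_-=1$, let $\mu_0=|\Re\Psi(z_+)|$ and let $\mu_1$ be the maximum
of $h|\Psi'|$ on that disc. Then one of the following holds:
\begin{itemize}
\item[(A)] $\mu_0\ge N^{-10}$, $\mu_1\le C\mu_0\ell^2$ and $d=c\ell^{-2}$,
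where $\ell=\log(\lambda/\mu_0)\to\infty$;
\item[(B)] $|\Psi(z_+)|+\mu_1\le1/N$.
\end{itemize}
\end{lemma}

\begin{proof}
At zeros of $M$ we have $e^\Psi=-1$, and
$\Psi(r+h\eps)/\lambda\to(1-\kappa_-)e^\eps$. This settles the case
$\kappa_-<1$. Otherwise let $\eps_+$ maximize $|\Re\Psi|$ on the allowed
disc. For $l\ge1$ and any fixed $R$, the $l$th Taylor coefficient of
$\Psi(r+h\eps)$ at $i(\pi-\theta)$ is at most
$\min(2\mu_0\theta^{-3l},\lambda R^{-l})$.

If $\mu_0\ge N^{-10}$, this gives $h|\Psi'|\le C\mu_0\ell^2$ for
$|\eps-\eps_+|\le1/\ell$. So $\Re\Psi\ne0$ for
$|\eps-\eps_+|\le c\ell^{-2}$. If $\mu_0<N^{-10}$, it shows that $\Psi$
oscillates by $O(N^{-4})$ on $|\eps|\le5$. As $\Psi$ is real on $\R$, it is
$O(N^{-4})$ there.
\end{proof}

We take
\[
 t=-K_+''(z_+)=\tau N/h^2,\qquad \tau=e^{-i\theta}+O(\theta^3).
\]
Since $S'=z(t+K'')$, the point $z_+$ is critical for $S_+$. If
$\kappa_-=1$, then $K_+''-K_-''=\Psi'/z$ shows that $t+K_-''$ has a zero
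$z_-$ with $|z_--z_+|\le Ch\mu_1/\lambda=o(dh)$. We call $z_\pm$ the turning
points.

\subsection{Regular paths}

Let $\mathcal P=\{ix-\min(|x|/8,1):x\in\R\}$. Suppose that $z$ is free and
that, for some $\beta\ge\sqrt N$,
\begin{equation}\label{eq:descent}
 |e^{tv^2/2}m_z(v)|\le e^{-\beta|v|^2}\quad\text{on all of $i\R$, or on all of $h\mathcal P$}.
\end{equation}
Put $a=t+K''(z)$. Only $|v|\le N^{-0.02}$ matters in \eqref{eq:fourier}.
There the integrand differs from $e^{av^2/2}$ by at most
$K_3|v|^3e^{-\beta|v|^2}$, where $K_3=N^{1+o(1)}$ bounds $|K'''|$. Hence
\begin{equation}\label{eq:laplace}
 u(t,tz+K'(z))=e^{-S(z)}(2\pi a)^{-1/2}\bigl(1+O(K_3|a|^{1/2}\beta^{-2})\bigr).
\end{equation}
Call $z$ \emph{regular} if $\beta\ge N^{0.9}$ for both signs. Then
$u_\pm\ne0$ and $|\omega_\pm|\le N^Ce^{-\Re S_\pm}|\mathrm dz|$. Adding
$x>0$ to $t$ increases $\beta$ by $cx$, so $u_\pm$ stays nonzero. By
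Lemma~\ref{lem:loop} and continuation in $t$, \emph{the integral of $\omega$
along a regular path depends only on its endpoints.}

\begin{lemma}\label{lem:regular}
At free points, \eqref{eq:descent} holds with $\beta\ge N^{0.9}$ in the
following regions.
\begin{itemize}
\item[(a)] $\dist(z,[0,r])\le2N^{-0.009}$. Here $t$ may be any number with
$N^{0.999}\le\Re t\le|t|\le N^{1.01}$.
\item[(b)] $|z|\le r-c|z-r|$ and $|z-r|\ge L_1h$, with $L_1$ large in terms
of $c$.
\item[(c)] $z=r+h\eps$ with $\eps$ bounded and
$\kappa_\pm e^{\Re\eps}\le\Re\tau-c$.
\end{itemize}
If $\kappa_\pm=1$, it also holds with $\beta\asymp|a|\asymp N|w|/h^2$ in
\begin{itemize}
\item[(d)] $z=z_\pm+hw$ with $|\arg(-w)|\le65^\circ$ and
$N^{-1/3}\le|w|\le3\theta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Taylor's formula for small $v$, and the bound
$|M(z+v)|\le M(\Re(z+v))$ for large $v$. Let $x$ be real.

(a) Compare with a nearby free real point, where $K''\ge0$ and $K'$ is real.
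By \eqref{eq:pick}, $\log|m_z(ix)|$ is at most $N^{0.998+o(1)}x^2$ for
$|x|\le N^{-0.002}$, and at most $N^{0.991+o(1)}(1+|x|)$ for all $x$.

(b) By \eqref{eq:pick}, $F=O(N)$ within distance $c|z-r|/2$ of $z$. So
$\log|m_z(ix)|\le CNx^2/|z-r|^2$.

(c) By \eqref{eq:window},
$\log|m_z(ihx)|\le(\kappa e^{\Re\eps}+o(1))Nx^2/2$ for bounded $x$. It is at
most $CN(1+|x|)$ for all $x$.

(d) At $hv$, with $v\in\mathcal P$ small, the exponent is
\[
 -N\tau\Bigl[\tfrac12wv^2\bigl(1+O(w)+o(1)\bigr)+\tfrac16v^3\bigl(1+O(|v|+|w|)+o(1)\bigr)\Bigr],
\]
apart from the factor due to $\Pi$. Since $\arg v=\pm(\pi/2+\arctan\frac18)$,
its real part is at most $-cN(|w||v|^2+|v|^3)$. For larger bounded $v$, use
the limit $\tau[v^2/2-e^w(e^v-1-v)]$ of the exponent divided by $N$. At
$w=0$, $\tau=1$ and $v=ix-p$, its real part is at most
$-(1-e^{-p})(x^2-p^2)/2<0$. Large $v$ are treated as in (c).
\end{proof}

Choose a free $r_1\in[r,r+N^{-0.009}]$. Choose $b=(1-\theta^3)re^{i\alpha}$,
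with $\alpha=\theta/2+o(1)$, so that the segment $[0,b]$ is free. It lies in
region (b).

\begin{lemma}\label{lem:ends}
Along regular paths, $J(t)-\int_0^{r_1}\omega$ and $J(t)-\int_0^b\omega$ are
both $O(e^{-r^2\Re t/2+o(\lambda)})$.
\end{lemma}

\begin{proof}
Let $\mathcal E(t)$ be the first difference, taken along a path in (a).
Consider it on the lower right quarter of the disc with center
$t_1=N^{0.999}$ and radius $N^{1.001}$. There $\Re S_\pm\ge-o(N)$ on the
path, so $|\mathcal E|\le e^{o(N)}$. The subharmonic function
$\log|\mathcal E|+(\Re t-t_1)r^2/2$ is at most $o(N)$ on both radii; on the
real one we use \eqref{eq:realtail}. It is at most $N^{1.001+o(1)}$ on the
arc, whose harmonic measure from our $t$ is $N^{-0.002+o(1)}$. This proves
the first bound.

For $z\in[0,b]$, put $U=(b^2-z^2)/2$ and $\kappa_0=CN/r^2=o(|t|)$. When
$\xi\in[0,U]$, the points $z+i\sqrt{2\xi}\cos\varphi$ have modulus at most
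$|b|$. By \eqref{eq:pick}, $|m_z(v)|\le e^{\kappa_0|v|^2}$ when
$|z+v|\le(1-\theta^3/2)r$. Cauchy's estimates give
$|p_l(\xi)|\le C\kappa_0^{1+l/2}e^{C\kappa_0|\xi|}$ on $[0,U]$.

Continue the integral in \eqref{eq:pl} from $U$ along
$\sqrt{2\xi}\in\sqrt{2U}+[0,\infty)$. On this curve $|\Re(z+v)|\le|b|$, so
$|m_z^{(l+2)}(v)|\le e^{CN(1+|v|/r)}$. Cutting the integral at $U$ therefore
changes $q_l$ by $O(e^{-\Re(tU)+CN})$. Both $q_0$ and its truncation are
bounded away from zero. The convolution powers of the truncated $p_l$ sum to
$O(N^Ce^{C\kappa_0|\xi|})$ on the ray through $U$, and on $[0,U]$ they are
unchanged. As $e^{K-zK'}=e^{O(N)}$, we get
\[
 G(s,z)=t\int_0^Ue^{-t\xi}\widetilde G(\xi,z)\dd\xi+O(e^{-\Re(tU)+CN}).
\]
By \eqref{eq:borel} and \eqref{eq:JB}, the second difference is
$O(e^{-\Re(tb^2)/2+CN})$. Finally, $\Re(tb^2)\ge r^2\Re t$ and
$N=o(\lambda)$.
\end{proof}

\subsection{The first Airy zero cannot cancel}

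\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
\emph{Step 1: the path.}
At free points, \eqref{eq:window} gives
\[
 S_\pm(r+h\eps)=\tfrac12tr^2+\lambda\bigl(\tau\eps+\kappa_\pm e^\eps+o(1)\bigr).
\]
In particular $\Re S_+(z_+)=r^2\Re t/2-\lambda(1+O(\theta))$. By
Lemma~\ref{lem:ends},
\begin{equation}\label{eq:small}
 \int_{r_1}^b\omega=O\bigl(e^{-\Re S_+(z_+)-\lambda/2}\bigr).
\end{equation}
Let $z_1\in[r,b]$ have $|z_1-r|=L_1h$, with $L_1$ large. From $r_1$, follow
the real axis to the curve
\[
 z=z_++hw,\qquad w=ix-\min(|x|/2,\theta^2).
\]
Climb this curve to the height of $z_1$, rounding its corner on the left
along $|w|=d/4$. Go horizontally to $z_1$, and then straight to $b$. Once
made free, this path is regular by Lemma~\ref{lem:regular}.

On $[z_1,b]$ we have $\Re(t(z^2-r^2))\ge cL_1\lambda$ and
$|zK'-K|\le C\lambda/L_1$. So $\Re S_\pm\ge r^2\Re t/2-\lambda/4$ on the
three straight pieces. On the curve,
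$(S_+-S_+(z_+))/\lambda\to\tau(1+w-e^w)$. The limit is about $-\tau w^2/2$
for small $w$. In general its real part is
$(1-\cos x)\cos\theta+(x-\sin x)\sin\theta+O(\theta^2+\theta^3|x|)$. These
two descriptions show that the real part is positive for $x\ge-\pi$,
$x\ne0$. Using Taylor's formula near the corner, we conclude that for each
sign with $\kappa_\pm=1$,
\[
 \Re S_\pm\ge\Re S_\pm(z_\pm)+c\lambda d^2\quad\text{on the path outside }|w|\le d/2 .
\]
If $\kappa_-<1$, then $\Re S_-\ge\Re S_+(z_+)+c\lambda$ on the whole path.

\emph{Step 2: the residue.}
The disc $|w|\le d$ contains no zeros of $M$. Inside it we treat each sign
with $\kappa_\pm=1$ separately, and measure $w$ from $z_\pm$. Move the path
within (d) onto the wedge $w=ix-|x|/2$, rounded at $|w|=L_2N^{-1/3}$. This
is allowed for large $L_2$, because now $K_3=O(N/h^3)$ and the error in
\eqref{eq:laplace} is $O((N|w|^3)^{-1/2})$. On the sides of the wedge,
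$\Re(S-S(z_\pm))\ge cL_2^2\nu N^{1/3}$.

Use \eqref{eq:fourier} at $z=z_\pm$, along $h\mathcal P$, with
$y=N^{1/3}\xi/h$. After division by $hN^{-1/3}$, the integral tends, locally
uniformly in $\xi$, to $\int e^{-\tau v^3/6-\xi v}\dd v$. This is a nonzero
multiple of $\operatorname{Ai}(-(2/\tau)^{1/3}\xi)$. Its zeros are simple
and lie on the ray $\tau^{1/3}(0,\infty)$. The factor $e^{-zy}$ is
$\exp(-\nu N^{1/3}\xi(1+o(1)))$.

The rounding arc maps to $\xi\sim-\tau N^{2/3}w^2/2$. This is a large arc
passing to the left of the origin, with ends near $\arg\xi=\pm53^\circ$.
Deform it so that it lies to the right of the first zero and passes between
the first two. We obtain, with the same orientation for both signs,
\[
 \Bigl|\int\omega_\pm\Bigr|=2\pi|\rho_\pm|\bigl(1+O(e^{-cN^{1/3}})\bigr),\qquad
 \log|\rho_\pm|=-\Re S_\pm(z_\pm)+O(\nu N^{1/3}),
\]
where the residue $\rho_\pm$ is $\partial_yu_\pm$ at that first zero. If
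$\kappa_-<1$, this contradicts \eqref{eq:small}. So $\kappa_-=1$, and
\eqref{eq:small} gives
\begin{equation}\label{eq:ratio}
 \rho_+/\rho_-=-1+O(e^{-cN^{1/3}}).
\end{equation}

\emph{Step 3: comparison of the two signs.}
If $\mu_0\ge N^{1/2}$, then
$S_+(z_+)-S_-(z_-)=\Psi(z_+)+O(\mu_1^2/\lambda)$. Its real part has modulus
$(1+o(1))\mu_0\gg\nu N^{1/3}$, contradicting \eqref{eq:ratio}.

Otherwise $\mu_1\le N^{0.51}$. Use \eqref{eq:fourier} at $z=z_+$ for both
signs. For $|v|\le hN^{-0.3}$, the two functions $m_z(v)$ have ratio
$1+O(N^{-0.6}\mu_1)$. The rest of each rescaled integral is
$O(e^{-cN^{0.1}})$. So the two first zeros differ by
$O(N^{-0.6}\mu_1+N^{-30})$ in $\xi$, and
\[
 \rho_+/\rho_-=\exp\bigl(-\Psi(z_+)+O(N^{-1/4}\mu_1+N^{-20})\bigr).
\]
In case (A), $|\log|\rho_+/\rho_-||\ge N^{-10}/2$. In case (B), the ratio
tends to $+1$. Both contradict \eqref{eq:ratio}.
\end{proof}

\section{Prescribing the Fisher information}\label{sec:example}

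Fix $n\ge2$. For a law $\mu_j$, let $\cF_j(t)=tJ(t)$. Write
$\Sigma_\theta=\{t\ne0:|\arg t|<\theta\}$ and $\ell=2+|\log|t||$.

\subsection{A base law with two deficits}

Fine oscillations can only add Fisher information. So we begin with a law
that falls slightly short of a rational function, both as $t\to0$ and as
$t\to\infty$.

\begin{lemma}\label{lem:base}
Let $A\ge1$ be an integer and $\theta_0<\pi/3$. There is a law
$\mu_0=m\delta_0+\rho\dd x$ with $\rho(x)\sim|x|^{-2n-1}(2\log|x|)^{n-1}$
for which $\cF_0$ extends holomorphically to $\Sigma_{\theta_0}$, as
$t\int_{\Gamma_t}u_y^2/u\dd y$. The contours $\Gamma_t$ vary continuously,
and the following hold uniformly.
\begin{itemize}
\item[(i)] On $\Gamma_t$ we have $|\Im y|^2\le C|t|\ell$,
$|u|\ge e^{-C\ell}(1+|y|)^{-C}$ and $|u_y|\le e^{C\ell}$.
\item[(ii)] For $|y|^2\ge C(1+|t|\ell)$ the contour is real,
$u=\rho(y)(1+O((1+|t|)/y^2))$, and $|u_y|+|\rho'|\le C\rho/|y|$.
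\item[(iii)] For some $v,c_0,c_\infty>0$,
\begin{align*}
 \cF_0(t)&=m-(c_0+o(1))\,t^{1/2}\ell^{3/2}&&(t\to0),\\
 \cF_0(t)&=\frac t{v+t}+c_\infty t^{-n}-(c_\infty+o(1))\,t^{-n}\ell^{-A}&&(t\to\infty).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the tail.}
For polynomials $p_j$ chosen below, put
$\Lambda(x)=x^{n-1}(1+\sum_{j=1}^Ax^{-j}p_j(\log x))$ and
\[
 \psi(x)=(x_*^2+x^2)^{-n-1/2}\Lambda\bigl(\log(x_*^2+x^2)\bigr)-p(x)\phi_{1/2}(x).
\]
The even polynomial $p$, of degree less than $2n$, makes the moments of
$\psi$ of order less than $2n$ vanish. It tends to zero as $x_*\to\infty$,
so $\phi_1+\psi$ is a positive probability density for large $x_*$. Let
$\psi_t=\psi*\phi_t$.

Let $t$ be large, with $|\arg t|\le\pi/3$, $|\arg y|\le\pi/5$ and
$|\arg(y^2/t)|\le2\pi/5$. Rotate the line of integration to pass through
$y$. Taylor expansion of the kernel and the vanishing moments give
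$\psi_t(y)=O(|t|^{-n-1/2}\ell^n)$. For $|y|^2\ge c|t|\ell$, the range
$|x|\le|y|/2$ gains a further factor $e^{-c|y|^2/|t|}$. Expanding $\psi$
about $y$ then gives, for every $k$,
\begin{equation}\label{eq:psit}
 \psi_t(y)=\sum_{i<k}\frac{t^i\psi^{(2i)}(y)}{2^ii!}+O\bigl(|t/y^2|^k|\psi(y)|\bigr).
\end{equation}
Both estimates may be differentiated in $y$.

\emph{Step 2: the contour.}
Put $f=\psi_t/\phi_{1+t}$. The contour is symmetric about $0$. Its right
half goes straight from $0$ to the curve
\[
 y^2=2(1+t)(w+in\arg t),\qquad \ell/2\le w\le4n\ell,
\]
follows it, returns to $\R$ along a circle about $0$, and then stays real.
On the first piece $f$ is small. On the second, $\arg f=o(1)$ by
\eqref{eq:psit}. After that $|f|$ is large. So
$|\phi_{1+t}+\psi_t|\asymp|\phi_{1+t}|+|\psi_t|$ throughout. The Fisher
information of this density satisfies
\begin{equation}\label{eq:relative}
 J(t)-\frac1{1+t}=\int\psi_t\Bigl(\frac y{1+t}+\frac{\psi_t'}{\psi_t}\Bigr)^2\frac f{1+f}\dd y=O(|t|^{-n-1}).
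\end{equation}
The first piece contributes only $O(|t|^{-2n-1/2}\ell^C)$.

\emph{Step 3: tuning the tail.}
Let $t$ be real, $l=\log t$ and $w_0=nl+\frac32\log l$. Split $f/(1+f)$ into
$1_{\{w>w_0\}}$ and a remainder. In the first part of \eqref{eq:relative},
substitute $w=w_0x$ and use \eqref{eq:psit}. The integrand expands in powers
of $1/l$, with coefficients polynomial in $\log l$, $\log x$ and $1/x$,
against $x^{-n}\dd x$ on $x\ge1$. In the second part, substitute $w=w_0+x$.
Then $f\sim ce^x(1+\cdots)$, with coefficients polynomial in $x$ and
$\log l$, and the remainder is $O(e^{-|x|/2})$. This part has a similar
expansion, smaller by a factor $1/l$. Hence, to all orders,
\[
 t^{n+1}\Bigl(J(t)-\frac1{1+t}\Bigr)\sim c_\infty\Bigl(1+\sum_{j\ge1}l^{-j}P_j(\log l)\Bigr),
 \qquad c_\infty=\frac{(2n)^{1-n}}{n-1}.
\]
The $P_j$ are polynomials independent of $x_*$, and $P_j-p_j$ depends only
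on $p_1,\dots,p_{j-1}$. Choose the $p_j$ in turn so that
$P_1=\dots=P_{A-1}=0$ and $P_A=-1$. By \eqref{eq:relative} and the
two-constants theorem, this expansion to all orders holds in
$\Sigma_{\theta_0}$ as well.

\emph{Step 4: the atom.}
Take $T$ so large that Step 2 applies on $T+\Sigma_{\theta_0}$, and set
$v=1+T$ and
\[
 \mu_0=(\phi_v+\psi_T)\dd x+m(\delta_0-\tilde p\phi_1\dd x).
\]
Here $m>0$ is small, and the even polynomial $\tilde p$ makes the moments of
the last bracket vanish through order $2n+1$. For $|t|$ bounded below, use
the contour of Step 2 at time $T+t$. On it the bracket changes $u$ and
$\sqrt t\,u_y$ by $O(m|t|^{-n-1}\ell^C|u|)$. It therefore changes $\cF_0$ by
$O(|t|^{-n-1}\ell^C)$.

For small $t$, write $u=b(t,y)+m\phi_t(y)$, where $b$ is holomorphic near
$(0,0)$ and $b(0,0)>0$. Start the contour along $y=\sqrt t\,x$ with $x$
real and $x^2\le10\ell$, and rejoin the old contour by circular arcs. On the
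segment $\arg\phi_t=-\frac12\arg t$, and beyond it $|\phi_t|\le|t|$, so
$u\ne0$. For small $m$ the detour can be introduced continuously at a fixed
small scale of $|t|$. Finally,
\[
 \cF_0(t)=m-\sqrt t\int_{x^2\le10\ell}x^2\frac{b\,m\phi_t}{b+m\phi_t}\dd x+O(t)
 =m-\bigl(\tfrac23b(0,0)+o(1)\bigr)t^{1/2}\ell^{3/2}.
\]
Properties (i) and (ii) follow from the description of the contours and
\eqref{eq:psit}.
\end{proof}

\subsection{Periodic patterns and Mellin inversion}

A \emph{pattern} is a solution
$\vartheta=\alpha_1e^{-t/2}\cos x+\alpha_2e^{-2t}\cos2x$ of the heat
equation. Its kernel and the Mellin transform of that kernel are
\[
 g(t)=\frac t{2\pi}\int_0^{2\pi}\frac{\vartheta_x^2}{1+\vartheta}\dd x,\qquad
 \hat g(\zeta)=\int_\R g(e^\sigma)e^{\zeta\sigma}\dd\sigma .
\]
We write $(g\star w)(t)=\int g(te^{-\sigma})w(\sigma)\dd\sigma$.

\begin{lemma}\label{lem:pattern}
There is an interval $[\theta_*,\theta_0]\subset(0,\pi/3)$ and, for each
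$\theta$ in it, a pattern such that
\begin{equation}\label{eq:pattern}
 |1+\chi\vartheta(t,x)|\ge c(\theta-|\arg t|)\qquad(t\in\Sigma_\theta,\ x\in\R,\ 0\le\chi\le1).
\end{equation}
Its kernel $g_\theta$ satisfies
$|\hat g_\theta(\zeta)|\asymp|\zeta|^{-3/2}e^{-\theta|\Im\zeta|}$ for large
$|\Im\zeta|$ and $-0.9\le\Re\zeta\le n+2$. The constants are uniform in
$\theta$.
\end{lemma}

\begin{proof}
Let $p_\eps$ be the heat evolution of $(2-2\cos x-\eps)^2$. With
$r=e^{-t/2}$ and $a=\cos x$, we have $p_0/2=3-4ra+r^4(2a^2-1)$. We claim
that $p_0\notin(-\infty,0]$ for nonreal $t$ with $|\arg t|\le\pi/3$. If
$|r|\le2/3$, the real part is positive. Otherwise
$\varphi=|\Im t|/2<\pi/4$. Then the real part is positive for $a\le0$. For
$a>0$ the imaginary part is nonzero, because
$(2a^2-1)\sin4\varphi<4a\sin\varphi$.

Near $(0,0)$ the leading part of $p_0$ is $x^4+6x^2t+3t^2$, whose terms lie
in a cone of opening $2\pi/3$. So for $\beta\ge1/20$, the zeros of
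$p_\eps+\beta\eps^2$ with $|\arg t|\le\pi/3$ and $x\in[-\pi,\pi]$ have
$x^2+|t|=O(\eps)$ and $\beta=O(1)$. Rescale $t$ and $x^2$ by $\eps$, and
divide by $\eps^2$. The function converges, with its derivatives, to
$3t^2+(6x^2-2)t+(1-x^2)^2+\beta$. The roots of this quadratic are simple and
nonreal, and
\[
 \cos\arg t=\frac{1-3x^2}{\sqrt{3(1-x^2)^2+3\beta}} .
\]
Where this is positive, its derivatives in $x^2$ and $\beta$ are negative.
Fix $\eps$ so small that this persists for the zeros in the sector.

For $\beta$ near $1/10$, let $1+\vartheta$ be $p_\eps+\beta\eps^2$ divided
by its mean, and let $\theta$ be the argument of the upper root $t_0$ at
$x=0$. Decreasing $\chi$ amounts to increasing $\beta$. So there are no
zeros in $\Sigma_\theta$, and \eqref{eq:pattern} follows by compactness and
the simplicity of the roots.

Near $(t_0,0)$, write $1+\vartheta=(x^2+a(t))q(t,x)$ with $q\ne0$,
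$a(t_0)=0$ and $a'(t_0)\ne0$. The polar part of the integrand of $g_\theta$
is $-4a\,q(t,i\sqrt a)/(x^2+a)$. Hence
$g_\theta=h_1+h_2\sqrt{t-t_0}$, with $h_1,h_2$ holomorphic and
$h_2(t_0)\ne0$. Apart from cuts starting at $t_0$ and $\bar t_0$, the kernel
continues to a larger sector, where it is $O(t)$ at $0$ and exponentially
small at $\infty$. Shifting the contour and applying Watson's lemma gives
the estimate for $\hat g_\theta$.
\end{proof}

The zeros of $\hat g_\theta$ in the strip $-3/4\le\Re\zeta\le n+1$ lie in a
fixed rectangle. After shrinking the interval of $\theta$, we may assume
that none of the $\hat g_\theta$ vanishes on its boundary. Let $g_\circ$ be
the kernel of the pattern $\alpha e^{-t/2}\cos x$. As $\alpha\to0$,
$2\alpha^{-2}\hat g_\circ(\zeta)\to\Gamma(1+\zeta)$. Fix
$\alpha\in(0,\frac12]$ such that $\hat g_\circ\ne0$ on the rectangle.

For constants $c_1,c_2>0$ and a large integer $L$, define the weight
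\[
 \varpi=\phi_1*\min\bigl\{c_1e^{\sigma/2}(10+|\sigma|)^{3/2},\ c_2e^{-n\sigma_+}(L+|\sigma|)^{-A}\bigr\}.
\]
It is entire, and $-n-\frac12\le(\log\varpi)'\le\frac23$ on $\R$. Put
$\|E\|_\theta=\sup_{\Sigma_\theta}|E(t)|/\varpi(\log|t|)$. Constants in the
rest of this section do not depend on $L$.

\begin{lemma}\label{lem:invert}
Let $\theta_*\le\theta<\theta'\le\theta_0$, and let $E$ be holomorphic on
$\Sigma_{\theta'}$, real on $(0,\infty)$, and of finite norm. Then
$E=g_\theta\star w_1+g_\circ\star w_2$ on $\Sigma_\theta$, with real $w_i$
satisfying $|w_i|\le C(\theta'-\theta)^{-3}\|E\|_{\theta'}\varpi$.
\end{lemma}

\begin{proof}
Let $H_2$ be $e^{\zeta^2}$ times the polynomial of least degree for which
$H_2$ interpolates $1/\hat g_\circ$ at the zeros of $\hat g_\theta$ in the
rectangle, with multiplicity. Put $H_1=(1-\hat g_\circ H_2)/\hat g_\theta$.
Both are holomorphic and $O((1+|\zeta|)^{3/2}e^{\theta|\Im\zeta|})$ in the
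strip. Hermite's interpolation formula makes this uniform in $\theta$.

Let $\theta''=(\theta+\theta')/2$ and
$\chi_\pm(\zeta)=\int_{-\infty}^{\mp i\zeta}\phi_1$, so that
$\chi_++\chi_-=1$. Let $k_i^\pm$ be the inverse two-sided Laplace transform
of $H_i\chi_\pm e^{\pm i\theta''\zeta}$. Moving the line of inversion across
the strip gives
\[
 |k_i^\pm(\sigma)|\le C(\theta'-\theta)^{-3}\min(e^{3\sigma/4},e^{-(n+1)\sigma}).
\]
The function $w_i=\sum_\pm k_i^\pm*E(e^{\,\cdot\,\pm i\theta''})$ has
transform $H_i\hat E$ and obeys the stated bound. Since
$\hat g_\theta H_1+\hat g_\circ H_2=1$, the real parts of the $w_i$ solve
the equation.
\end{proof}

\subsection{Placing the patterns in the tail}

Put $B=3n+17$ and $A=1+20nB$, and take $\mu_0$ from Lemma~\ref{lem:base}.
Let $\theta_j=\theta_*+(\theta_0-\theta_*)/(j+1)$, and let $g_j$ be the
kernel of Lemma~\ref{lem:pattern} for the angle $\theta_{j-1/2}$.

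\begin{lemma}\label{lem:realize}
Let $L$ be large. Suppose that, for $j=1,2,\dots$ in turn, we are given
weights $W_{j,1},W_{j,2}$ between $2^{-j}\varpi$ and $3\cdot2^{-j}\varpi$.
Then we can choose in turn laws $\mu_j$, convergent in total variation, with
$c\mu_0\le\mu_j\le C\mu_0$, such that $\cF_j$ is holomorphic on
$\Sigma_{\theta_j}$ and
\[
 \|\cF_j-\cF_{j-1}-g_j\star W_{j,1}-g_\circ\star W_{j,2}\|_{\theta_j}\le CL^{-1}j^{-6}2^{-j}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reserving space.}
For $j\ge1$ and $k\in\Z$, put $N=L+j+|k|$ and
$M_{j,k}=C_12^{-j}\varpi(k)$, with $C_1$ large. Fill a half-line
$[x_{\min},\infty)$ with consecutive intervals of $\rho$-mass $M_{j,k}$, in
order of decreasing mass. Let $x$ be the left end of the interval $(j,k)$.
The mass beyond $x$ is at most $CM_{j,k}\log(1/M_{j,k})\le CNM_{j,k}$. The
mass beyond the right end is at least $M_{j+1,k}=M_{j,k}/2$. So the length
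of the interval lies between $cx/N$ and $Cx$, and
\begin{equation}\label{eq:room}
 c\,(1+e^{k/2})N^{10B}\le x\le e^{CN}.
\end{equation}

Cut this interval into $2N^B$ \emph{slots} of equal mass, and cut $[k,k+1]$
into $N^B$ equal cells. Assign one slot to each pair consisting of a cell
and one of the two patterns of level $j$. For that pair, let $\log a$ be the
left end of the cell, and let $m_I$ be the integral of the corresponding
weight over the cell. At the center $x_I$ of the slot, place the interval
$I$ with $|I|\rho(x_I)=m_I$. For large $C_1$ it fills at most a third of the
slot. We have $cxN^{-B-1}\le|I|\le CxN^{-B}$.

\emph{Step 2: the blocks.}
Put $q=4N^2$ and $d=|I|N^{-B}\ge c(1+\sqrt a)N^{7B}$. Repeated convolution
with box functions gives a cutoff $0\le\chi\le1$, supported in $I$ and equal
to $1$ at distance more than $d$ from the ends, with
$|\chi^{(l)}|\le(Cq/d)^l$ for $l\le q+2$. Define the block
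\[
 b_I(x)=\rho(x_I)\sum_{l=1,2}\alpha_l\Bigl(\frac{\sqrt a}l\Bigr)^q
 \frac{\mathrm d^q}{\mathrm dx^q}\Bigl[\chi(x)\cos\frac{lx}{\sqrt a}\Bigr].
\]
It has integral zero. By Leibniz's rule,
$b_I=\rho(x_I)[\chi\,\vartheta(0,x/\sqrt a)+O(N^{-6B})]$, also after
applying $\sqrt a\,\partial_x$. Let $\mu_j$ be $\mu_0$ plus all blocks of
level at most $j$. The blocks have disjoint supports, so \eqref{eq:pattern}
gives the comparison with $\mu_0$ and the convergence.

\emph{Step 3: the evolution of one block.}
Call a block \emph{active} at $t$ if $|t|\le aN^3$. By \eqref{eq:room}, its
slot then lies in the part of $\Gamma_t$ described in
Lemma~\ref{lem:base}(ii). On that slot,
\begin{equation}\label{eq:active}
 b_I*\phi_t(y)=\rho(x_I)\bigl[\chi(y)\vartheta(t/a,y/\sqrt a)+O(N^{-B})\bigr],
\end{equation}
also after applying $\sqrt a\,\partial_y$. In all other cases, for
$y\in\Gamma_t$ and any fixed $D$,
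\begin{equation}\label{eq:tiny}
 |b_I*\phi_t(y)|+|\partial_y(b_I*\phi_t)(y)|\le e^{-N^2}e^{-D\ell}(1+|y|)^{-D}
\end{equation}
once $L$ is large. To see this, note that Cauchy's estimate and
Lemma~\ref{lem:base}(i) give
\[
 |\phi_t^{(l)}(y-x)|\le e^{C\ell}\,(C(l+1)/|t|)^{l/2}e^{-c(\Re y-x)^2/|t|},
 \qquad \ell\le CN+|\log(|t|/a)| .
\]
Off the slot of an active block, $(\Re y-x)^2/|t|\ge N^{14B}a/|t|$ for
$x\in I$, and the Gaussian factor suffices. For an inactive block, $q$
integrations by parts give the factor $(CN^2a/|t|)^{2N^2}$, which suffices
as well.

\emph{Step 4: summation.}
Let $t\in\Sigma_{\theta_j}$, and take $D$ large. On the slot of an active
block, \eqref{eq:active}, \eqref{eq:tiny} and Lemma~\ref{lem:base}(ii) show
that the full density satisfies
\[
 u=\rho(x_I)[1+\chi\vartheta+O(N^{-B})],\qquad
 \sqrt a\,u_y=\rho(x_I)[\chi\vartheta_x+O(N^{-B})].
\]
Before that block is added, the same holds with $\chi=0$. By
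\eqref{eq:pattern}, $|1+\chi\vartheta|\ge cN^{-2}$. Elsewhere $u$ is close to
the base density. So $u\ne0$ on $\Gamma_t$, the bounds of
Lemma~\ref{lem:base}(i) persist, and $\cF_j$ is holomorphic.

The slot of an active block of level $j$ contributes
$m_I[g(t/a)+O(N^{4-B}|t|/a)]$ to $\cF_j-\cF_{j-1}$, where $g$ is its kernel.
By \eqref{eq:tiny}, the rest of the contour contributes
$O(e^{-L-j-(n+1)\ell})$. For an inactive block,
$|g(t/a)|\le CN^2e^{-|t|/3a}$. Finally,
$|tg'(t)|\le CN^4\min(|t|,|t|^{-n-1})$ controls the replacement of each cell
by its endpoint. The total error is at most
\[
 C\sum_Im_IN^{3n+10-B}\min\bigl(|t|/a,(a/|t|)^{n+1}\bigr)+Ce^{-L-j-(n+1)\ell},
\]
where the sum runs over level $j$. Since $N^{-7}\le L^{-1}j^{-6}$, the bounds
on $(\log\varpi)'$ give the claim.
\end{proof}

\section{Completion and consequences}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
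Gaussian inputs have a rational MMSE. Conversely, let $\mmse_X$ be analytic
at zero. Proposition~\ref{prop:heavy} excludes $R_X=0$. If $R_X=\infty$,
center $X$, which does not change the MMSE. Propositions~\ref{prop:infinite}
and~\ref{prop:finite} then show that $X$ is Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We use the notation of Section~\ref{sec:example}. Put
$R_j=2^{1-j}(g_j+g_\circ)\star\varpi$. As $\varpi$ is entire, $R=\sum_jR_j$
is holomorphic on $\Sigma_{\theta_0}$. It is asymptotic to a positive
multiple of $c_1t^{1/2}\ell^{3/2}$ at $0$, and of $c_2t^{-n}\ell^{-A}$ at
$\infty$. The multiples do not depend on $L$. Choose $c_1,c_2$ so that these
terms cancel the two deficits in Lemma~\ref{lem:base}(iii). Fix a small
$\eps_0$, and then a large $L$.

There is now a real rational function, with poles only on the negative axis,
whose difference $H$ from $\cF_0+R$ is $o(\varpi(\log|t|))$ at both ends.
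Multiplying $H$ by $t/((t+1/K)(1+t/K))$ changes it arbitrarily little in
norm when $K$ is large. The product is $t(1+t)^{-n-2}$ times a function that
is holomorphic in the sector and continuous on its closure, including
$\infty$. (Lemma~\ref{lem:base} may be applied with a slightly larger
angle.) By Mergelyan's theorem, that function is a uniform limit of real
polynomials in $1/(1+t)$. We obtain a real rational $\cF^*$ with
$\|\cF^*-\cF_0-R\|_{\theta_0}\le\eps_0/2$.

We construct the $\mu_j$ so that
\[
 E_j=\cF^*-\cF_{j-1}-\sum_{i\ge j}R_i\qquad\text{satisfies}\qquad
 \|E_j\|_{\theta_{j-1}}\le\eps_0j^{-6}2^{-j}.
\]
This holds for $j=1$. Given it for $j$, Lemma~\ref{lem:invert} writes
$E_j=g_j\star w_1+g_\circ\star w_2$ with $|w_i|\le2^{-j}\varpi$, because
$\eps_0$ is small. Apply Lemma~\ref{lem:realize} to
$W_{j,i}=2^{1-j}\varpi+w_i$. Then $E_{j+1}=E_j+R_j-(\cF_j-\cF_{j-1})$
satisfies the next bound, because $L$ is large.

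Let $X$ have law $\lim\mu_j$. For real $t$ we have $\cF_j(t)\to\cF^*(t)$.
We also have $\cF_j(t)\to tJ(t)$ by dominated convergence, since
$u_y^2/u\le Ct^{-2}\int(y-x)^2\phi_t(y-x)\mu_0(\mathrm dx)$. By
\eqref{eq:J}, $\mmse_X(s)=(1-\cF^*(1/s))/s$. This rational function tends to
the variance of $X$ as $s\downarrow0$, so it has no pole there. The law of
$X$ lies between $c\mu_0$ and $C\mu_0$, which gives the claims about its
moments.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A bounded rational MMSE is analytic at zero, and $I_X'=\frac12\mmse_X$. Now
apply Theorems~\ref{thm:main} and~\ref{thm:example}.
\end{proof}

Adding independent Gaussian noise to $X$ shifts the argument of $J$. So the
examples can also be given positive real-analytic densities.

The two theorems leave one question about inputs with all moments: does
rigidity hold when $0<R_X<\infty$? A positive answer would make the
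existence of all moments sufficient by itself, and Theorem~\ref{thm:example}
shows that no finite number of them could replace it.

\end{document}
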